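# Smooth isogeometric spaces with optimal approximation order in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Lipschitz polyhedron and every bounded smooth domain in $\mathbb R^d$ has a nonsingular multi-patch parametrization on which globally $C^s$ tensor-product splines approximate with optimal order. This holds for all $d\ge2$ and $s\ge1$, from degree $2^{d-1}s+1$ on. For polyhedra the geometry is an exact NURBS map of degree one. We also prove that generic trilinear volumes are not optimal in any degree, and we find their exact rate in the two-patch case. In the plane, we prove that the analysis-suitable $G^1$ condition is necessary, and that it can always be met with the boundary kept exactly.

## 1. Setting and results

Let $M\subset\mathbb R^n$ be the closure of a bounded Lipschitz domain ($n=d$) or a closed connected hypersurface ($n=d+1$). A *layout* of $M$ is a finite family of $C^1$ embeddings $F_K:[0,1]^d\to M$, nonsingular up to the boundary, whose images $K$ (the *patches*) cover $M$. Two patches are disjoint or meet in a common face, which they parametrize in the same way up to a symmetry of the cube. A *facet* is a face of codimension one. The layout is *smooth* if all $F_K$ are $C^\infty$.

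Let $S_h^{p,r}$ denote the tensor-product splines of degree $p$ and regularity $r$ on the uniform grid of width $h$. Put
$$V_h=\{g\in C^s(M):\ W_K\cdot(g\circ F_K)\in S_h^{p,r}\text{ for all }K\}.$$
Here $W_K$ is the denominator if $F_K$ is a NURBS map, and $W_K=1$ otherwise. Constants may depend on everything except $h$ and the function being approximated.

We call the spaces $V_h$ *optimal* if, for $0\le j\le s+1$,
$$\inf_{g\in V_h}\|f-g\|_{W^{j,q}}\le Ch^{k-j}\|f\|_{W^{k,q}}\qquad(j\le k\le p+1,\ 1\le q\le\infty),\tag{1}$$
$$\inf_{g\in V_h}\|f-g\|_{W^{j,\infty}}\le Ch^{p+1-j}\|f\|_{C^{p+1}}\qquad(f\in C_c^\infty(\mathbb R^n)),\tag{2}$$
and if in (2) one can take $g$ to vanish on $\partial M$ with its derivatives up to order $s$ whenever $f$ does. On hypersurfaces we require only (2).

### Previous work

Collin, Sangalli and Takacs [1] studied the problem of constructing smooth isogeometric spaces with optimal approximation on complex geometries. For $d=2$, $s=1$ they introduced analysis-suitable $G^1$ (AS-$G^1$) layouts. They left open the error estimates, the existence of such layouts for a given boundary, and the construction of general surfaces. They treated necessity only when one patch map is the identity.

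The strongest known approximation theorem is that of Hasanova, S. Takacs and T. Takacs [2]. It gives optimal, $p$-robust estimates for $s=1$ on planar AS-$G^1$ layouts. Existence of such layouts with a prescribed boundary is supported by examples in [3], where nonsingularity is conjectured. Algorithms for surfaces are given in [4]. For $s\ge2$ in the plane, optimal order was observed numerically in [5].

For volumes, $C^1$ spaces on trilinear layouts were studied in [6, 7, 8]. The experiments in [6] indicated optimal order for $p=4$ and slightly reduced order for $p=3$. Peters [9] constructs trivariate $C^1$ splines using singular parametrizations. I know of no earlier proof of optimal order for smooth tensor-product splines on general volumes. On simplicial meshes, $C^s$ elements of degree $2^ds+1$ exist in every dimension [10].

### New results

**Theorem A.** *Let $d\ge2$, $r\ge s\ge1$, and*
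$$p\ge r+(2^{d-1}-1)s+1.\tag{3}$$

*(a) Every Lipschitz polyhedron in $\mathbb R^d$ has a layout by NURBS patches of degree one for which $V_h$ is optimal.*

*(b) If $M$ is the closure of a bounded $C^\infty$ domain in $\mathbb R^d$, or a closed connected $C^\infty$ hypersurface in $\mathbb R^{d+1}$, then $M$ has a smooth layout, with $W_K=1$, for which $V_h$ is optimal.*

*(c) In (b), for every small grid width $H$ there is a $C^s$ embedding $\Phi:M\to\mathbb R^n$ with $\|\Phi-\mathrm{id}\|_{C^j}=O(H^{p+1-j})$ for $j\le s$, such that the maps $\Phi\circ F_K$ have components in $S_H^{p,r}$. On this fixed spline geometry, the isogeometric spaces obtained by refining the $H$-grid are optimal.*

*The layouts in (a) and (b) do not depend on $p,r,s$.*

In particular, $C^1$ triquintics suffice for volumes of any topology. By Céa's lemma, their Galerkin solutions of the clamped biharmonic problem converge at the optimal rate when the exact solution is smooth.

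The choice of layout is essential. Let two smooth patches of a domain meet along $t=0$, with coordinates $(v,t)$, where $v\in[0,1]^{d-1}$, $t\le0$ on the left and $t\ge0$ on the right. There are unique smooth functions $\lambda(v)>0$ and $\mu_k(v)$ with
$$\partial_tF^R=\lambda\,\partial_tF^L+\sum_k\mu_k\,\partial_kF^L\qquad\text{at }t=0.\tag{4}$$
For $d=2$ the interface is *AS-$G^1$* if $\lambda=\alpha^R/\alpha^L$ and $\alpha^L\mu=\alpha^L\beta^R-\alpha^R\beta^L$ with affine functions $\alpha^L,\alpha^R,\beta^L,\beta^R$.

Take $s=1$ and $W_K=1$. Call the interface *deficient* if for every $p\ge2$ there is a polynomial $f$ such that, for all $r\ge1$, $j\le2$, $1\le q\le\infty$ and small $h$,
$$\inf_{g\in V_h}\|f-g\|_{W^{j,q}}\ge c\,h^{p-j+1/q},\qquad c>0.\tag{5}$$
This is a loss of one order in $L^\infty$ and half an order in $L^2$ and $H^2$.

**Theorem B.**

*(a) For $d=2$, every interface that is not AS-$G^1$ is deficient.*

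*(b) For $d=3$, the interface of two trilinear patches is deficient for all vertex positions outside a proper algebraic subset. If the domain consists of two trilinear patches with a nonplanar interface and $p\ge r+3$, the rate in (5) is attained for every smooth $f$.*

*(c) For any $d$, an interface with constant $\lambda$ is deficient unless each $\mu_i$ is an affine function of $v_i$ alone.*

The last theorem answers the flexibility question of [1].

**Theorem C.** *Suppose a planar domain has a smooth layout whose boundary edges are polynomial curves of degree at most $p$, where $p\ge3$. Then for every small $H$ it has an AS-$G^1$ layout with patches in $(S_H^{p,1})^2$ and the same combinatorics, vertices and parametrized boundary.*

This applies to every nonsingular multi-patch spline domain after cutting along knot lines.

We do not claim that our constants are robust in $p$, or that (3) is sharp for $d\ge3$. Exact spline parametrization of curved solids is not treated. The doubling of jet orders in Section 2 is borrowed from simplicial elements [10]. Projective transition maps have been used for surfaces [11], and adding a boundary layer to a union of cubes is standard in hexahedral meshing.

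## 2. An approximation theorem for separable layouts

Consider a smooth layout and a face $\sigma$ of codimension $m$. In each patch $K\supset\sigma$ use coordinates $(v,t)$, where $v$ is the common parameter of $\sigma$, $t\in[0,1]^m$, and $\sigma=\{t=0\}$. The change to the coordinates $(v',t')$ of another patch $K'\supset\sigma$ is well defined as a formal Taylor series in $t$.

**Definition.** The layout is *separable* if along every interior facet these series have the form
$$t'=\varphi(t),\qquad v_i'=a_i(t)v_i+c_i(t),\qquad W_K/W_{K'}=w(t).\tag{6}$$
It has *flat boundary* if, whenever a face $\sigma$ lies in a boundary facet $\Gamma$ and in a patch $K$, the facet $\Gamma$ is given along $\sigma$, in the formal coordinates of $K$, by a linear equation $\ell(t)=0$.

In a separable layout, (6) holds along every face $\sigma$, for any two patches containing it. Indeed, the form (6) survives when some of the $v_i$ are counted among the normal variables, and it is preserved by composition and inversion. Since $M$ is a manifold, any two patches containing $\sigma$ are joined by a chain of patches that meet in facets containing $\sigma$.

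### Jets

Set $N_0=0$, $N_m=2^{m-1}s$ for $m\ge1$, and $r_m=r+(2^m-1)s$. Then
$$r_m-N_m=r_{m-1}\quad(m\ge1),\qquad N_d\le r_{d-1}\le p-1,\tag{7}$$
where the last inequality is (3). Write $N_\sigma,r_\sigma$ for $N_m,r_m$ when $\sigma$ has codimension $m$. Patches count as faces. Fix a reference patch $K(\sigma)\supset\sigma$ for each face.

*Piecewise smooth* means $C^\infty$ on each closed grid cell, and derivatives are taken cell by cell. Such a function has *regularity $\kappa$* if its normal derivatives up to order $\kappa$ match across every grid hyperplane.

A *$\sigma$-jet* is an expression
$$J=\sum_{|\gamma|\le N_\sigma}t^\gamma J_\gamma(v)$$
with piecewise smooth coefficients, in the coordinates of a patch containing $\sigma$. It is carried to the other patches by substituting (6), multiplying by the ratio of weights, expanding in $t$ and truncating. If $\sigma$ is a patch, a $\sigma$-jet is just a function on it.

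**Lemma 1.** *Let $\sigma$ have codimension $m\ge1$. If a $\sigma$-jet has coefficients in $S_h^{p,r_m}$ in one patch, it has coefficients in $S_h^{p,r_{m-1}}$ in every patch.*

*Proof.* We have $a_i(0)=1$ and $c_i(0)=0$. For a coefficient $S$, Taylor's formula gives
$$S(v')=\sum_\nu\frac{\partial^\nu S(v)}{\nu!}\prod_i\big((a_i(t)-1)v_i+c_i(t)\big)^{\nu_i}.$$
Only terms with $|\nu|\le N_m$ survive truncation. So the new coefficients are linear combinations of functions $v^{\nu'}\partial^\nu S$ with $\nu'\le\nu$ and $|\nu|\le N_m$. These have degree at most $p$ in each variable and regularity at least $r_m-N_m$. ∎

For a proper face $\tau\subset\sigma$ write $v=(x,y)$, with $\tau=\{x=0,\,t=0\}$. A $\sigma$-jet and a $\tau$-jet are *compatible* if, in a patch containing $\sigma$, their Taylor coefficients of $t^\gamma x^\delta$ agree as functions of $y$ whenever
$$|\gamma|\le N_\sigma,\qquad|\gamma|+|\delta|\le N_\tau.\tag{8}$$
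This means that they agree modulo the ideal $(t)^{N_\sigma+1}+(t,x)^{N_\tau+1}$. Changes of patch preserve this ideal, so compatibility does not depend on the patch.

Let $\mathcal A_H$ be the space of functions $u$ on $M$ with these properties:

- Each $u_K=W_K\cdot(u\circ F_K)$ is piecewise smooth on the $H$-grid.
- For each face $\sigma$, the Taylor polynomials of order $N_\sigma$ in $t$ of the functions $u_K$, $K\supset\sigma$, represent a single $\sigma$-jet $j_\sigma u$.
- The coefficients of $j_\sigma u$ in $K(\sigma)$ have regularity $r_\sigma$.

Since $N_1=s\le r$, these functions are $C^s$. Smooth functions lie in $\mathcal A_1$. By the chain rule, $f(u_1,\dots,u_n)\in\mathcal A_H$ if $f$ is smooth and all $u_i\in\mathcal A_H$.

**Theorem D.** *Let the layout be separable and assume (3). For fixed $H$ and every sufficiently fine refinement $h$, there is a linear map $P_h:\mathcal A_H\to V_h\cap\mathcal A_h$ such that*
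$$|D^j(u-P_hu)(X)|\le Ch^{p+1-j}E(X),\qquad 0\le j\le p+1,\quad X\in M.\tag{9}$$
*Here $E(X)$ is the piecewise $C^{p+1}$ norm of $u$ within distance $Ch$ of $X$. If the boundary is flat and $u$ vanishes on $\partial M$ with its derivatives up to order $s$, then so does $P_hu$.*

*Proof.* Call a $\sigma$-jet $J$ *accurate* if all derivatives of $J-j_\sigma u$ in $(v,t)$ of total order $j\le p+1$ are bounded at $t=0$ by $Ch^{p+1-j}E$. By the chain rule this does not depend on the patch. The constants, including the one in $E$, may grow at each of finitely many steps.

By induction on $\dim\sigma$ we construct accurate $\sigma$-jets $J_\sigma$, with coefficients in $S_h^{p,r_\sigma}$ in $K(\sigma)$, that are compatible with $J_\tau$ for every proper face $\tau\subset\sigma$. For a vertex take $J_\sigma=j_\sigma u$. For any other face, work in $K(\sigma)$ as follows.

*Step 1: an accurate first approximation.* Let $Q$ be a standard local projector onto $S_h^{p,r_\sigma}$ [12]. Thus $|Qz(v)|$ is at most $C$ times the supremum of $|z|$ within distance $Ch$ of $v$. Let $G$ be obtained by applying $Q$ to each coefficient of $j_\sigma u$.

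To see that $G$ is accurate, consider the coefficient $z$ of $t^\gamma$ on a box of size $Ch$. For small $h$ the box meets at most one $H$-grid hyperplane in each direction. Choose a point of the box on all these hyperplanes. Let $T$ consist of the Taylor polynomials of total degree $p-|\gamma|$ of the smooth pieces of $z$ at that point. The matching conditions for $z$, differentiated along the hyperplanes, show that $T$ has regularity $r_\sigma$. Hence $z-Qz=(z-T)-Q(z-T)$. Taylor's theorem and inverse inequalities give the required bounds.

*Step 2: corrections.* For $0\le l\le p$ there is a univariate spline $e_l\in S_h^{p,p-1}$ with
$$e_l(x)=x^l\text{ on }[0,h],\qquad\operatorname{supp}e_l\subset[0,(p+1)h],\qquad|e_l|\le Ch^l.$$
This follows by scaling, because the first $p+1$ B-splines span the polynomials on $[0,h]$. Assume $(p+1)h<1$ and put $e_\delta(x)=\prod_ie_{\delta_i}(x_i)$.

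Go through the proper faces $\tau$ of $\sigma$ in order of nondecreasing dimension. For $(\gamma,\delta)$ as in (8), let $D_{\gamma\delta}(y)$ be the coefficient of $t^\gamma x^\delta$ in $J_\tau-G$. Replace $G$ by
$$G+\sum_{\gamma,\delta}t^\gamma e_\delta(x)D_{\gamma\delta}(y).\tag{10}$$
The new $G$ is compatible with $J_\tau$. By Lemma 1 and (7), its coefficients still lie in $S_h^{p,r_\sigma}$. Both $J_\tau$ and the old $G$ are accurate, so
$$|D_{\gamma\delta}|\le Ch^{p+1-|\gamma|-|\delta|}E.$$
By inverse inequalities the new $G$ is accurate too.

*Step 3: earlier corrections are preserved.* Let $\rho=\{y'=0\}$ be a proper face of $\tau$, where $y=(y',y'')$. Both $J_\tau$ and the old $G$ are compatible with $J_\rho$. Therefore, as Taylor series along $\rho$,
$$D_{\gamma\delta}\in(y')^{N_\rho-|\gamma|-|\delta|+1}.\tag{11}$$
Let $\tau'$ be a face treated before $\tau$. There are three cases.

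- If $\tau'\cap\tau=\emptyset$, the correction vanishes near $\tau'$.
- If $\tau'\subset\tau$, then (11) with $\rho=\tau'$ puts the correction in $(t,x,y')^{N_{\tau'}+1}$.
- Otherwise $\rho=\tau\cap\tau'$ is a proper face of both, so $N_\rho\ge2\max(N_\tau,N_{\tau'})\ge N_\tau+N_{\tau'}$. By (8) and (11), the correction lies in $(y')^{N_{\tau'}+1}$. The coordinates $y'$ vanish on $\tau'$.

In each case compatibility with $J_{\tau'}$ is retained. The final $G$ is $J_\sigma$, which completes the induction.

Define $(P_hu)_K=J_K$. Along each face $\sigma$, all these functions have the same jet $J_\sigma$. Thus $P_hu\in V_h\cap\mathcal A_h$, and the accuracy of $J_K$ is (9).

*Step 4: boundary conditions.* Let $\Gamma$ be a boundary facet. We claim that for every $\sigma\subset\Gamma$, the jet $J_\sigma$ is divisible by $\ell(t)^{s+1}$, where $\ell=0$ is the equation of $\Gamma$. Since $\ell$ is homogeneous in every patch, this property is unaffected by truncation and by changes of patch. It holds for $j_\sigma u$ by hypothesis. Step 1 preserves it, because it applies one linear operator to all coefficients.

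In (10), the factor multiplying $e_\delta(x)$ is a truncation in $t$ of the coefficient of $x^\delta$ in $J_\tau-G$. It is divisible by $\ell^{s+1}$ by induction. This proves the claim. Since $N_\Gamma=s$, it follows that $J_\Gamma=0$. ∎

## 3. Separable layouts of polyhedra

**Proposition 2.** *Every Lipschitz polyhedron has a separable layout with flat boundary by NURBS patches of degree one.*

*Proof.* Triangulate the polyhedron. In a simplex with vertices $z_0,\dots,z_d$ and barycentric coordinates $b_i$, take the $d+1$ patches $K_j=\{b_j=\max_ib_i\}$. On $K_j$ use the coordinates $u_i=b_i/b_j\in[0,1]$, $i\ne j$. The patch map is
$$F(u)=\frac{z_j+\sum_{i\ne j}u_iz_i}{W(u)},\qquad W=1+\sum_{i\ne j}u_i=\frac1{b_j}.$$
These patches form a layout, because on every face the coordinates are the intrinsic quantities $b_i/\max_kb_k$.

Between $K_j$ and $K_k$ in one simplex, the normal variable is $1-u_k$, and
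$$u_j'=1/u_k,\qquad u_i'=u_i/u_k\quad(i\ne j,k),\qquad W/W'=u_k.$$

Next let two simplices share the facet $b_0=0$. Their barycentric coordinates agree on it, so $b_0'=-ab_0$ and $b_i'=b_i+c_ib_0$ with constants $a>0$ and $c_i$. For the two patches at a common vertex $z_j$, the normal variable is $u_0$, and
$$u_0'=\frac{-au_0}{1+c_ju_0},\qquad u_i'=\frac{u_i+c_iu_0}{1+c_ju_0},\qquad W/W'=1+c_ju_0.$$
Both transitions have the form (6).

The patch maps are projective. So a hyperplane containing a face $\{t=0\}$ pulls back to a hyperplane $\ell(t)=0$, and the boundary is flat. ∎

## 4. Separable layouts of smooth domains

A diffeomorphic image of a polyhedron still has corners, so smooth domains need a different construction. We add a boundary layer to a union of cubes, using a flow that is linear and diagonal in the coordinates of each cube.

**Proposition 3.** *The closure of a bounded $C^\infty$ domain $\Omega\subset\mathbb R^d$ has a separable layout with $W_K=1$ and flat boundary. Its boundary facets form a separable layout of $\partial\Omega$.*

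*Proof.* Both properties are invariant under diffeomorphisms. It suffices to construct the layout on a manifold diffeomorphic to $\overline\Omega$.

*Step 1: cubes and a flow.* Let $\Psi_\theta$ be the flow of $B(x)=(\sin x_1,\dots,\sin x_d)$. On the grid cube $\pi k+[-\pi/2,\pi/2]^d$, $k\in\mathbb Z^d$, use the coordinates
$$y_i=\tan\frac{x_i-\pi k_i}{2}\in[-1,1].$$
In these coordinates, on a neighbourhood of the cube, the flow is
$$y_i\mapsto e^{(-1)^{k_i}\theta}y_i.\tag{12}$$

Let $\zeta$ be the signed distance to $\partial\Omega$, negative inside, and let $L=10\pi\sqrt d$. After dilating $\Omega$, we may assume that $\zeta$ is smooth on $\{|\zeta|\le2L\}$ with arbitrarily small Hessian. Define
$$P=\bigcup_zQ_z,\qquad Q_z=z+[-3\pi/2,3\pi/2]^d,\qquad z\in\Omega\cap(\pi+2\pi\mathbb Z)^d.$$
This is a union of grid cubes, and
$$\{\zeta\le-2\pi\sqrt d\}\subset P\subset\{\zeta\le2\pi\sqrt d\}.$$
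The field $B$ points strictly outward on every facet of every $Q_z$. Hence $\Psi_{-\theta}(P)\subset\operatorname{int}P$ for $\theta>0$, and each orbit meets $\partial P$ at most once.

Let $U$ be the union of the orbits through $\partial P$. These are exactly the orbits that meet both $\operatorname{int}P$ and the complement of $P$, so $U$ is open. Define $T:U\to\mathbb R$ by $\Psi_{-T(x)}(x)\in\partial P$. It is continuous: $T(x)<a$ means $\Psi_{-a}(x)\in\operatorname{int}P$, and $T(x)>a$ means $\Psi_{-a}(x)\notin P$.

*Step 2: a field transverse to both boundaries.* Put $\kappa=1/(2\sqrt d)$. Let $\Gamma\subset\partial P$ be a grid facet, with outward unit normal $\nu$. It lies on the facet with normal $\nu$ of some $Q_z$ with $z\in\Omega$. Then $z+2\pi\nu\notin\Omega$, since otherwise $P$ would cover both sides of $\Gamma$. So $\nu\cdot\nabla\zeta>0$ somewhere between $z$ and $z+2\pi\nu$. As the Hessian is small, $\nu\cdot\nabla\zeta>-\kappa$ on $\Gamma$.

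Choose a smooth odd function $\chi$ that vanishes on $[-\kappa,\kappa]$ and is positive on $(\kappa,\infty)$. Put $Y_0=(\chi(\partial_i\zeta))_i$. Since $\nu$ is a signed coordinate vector, $Y_0\cdot\nu=\chi(\nu\cdot\nabla\zeta)\ge0$ on $\Gamma$. Also $Y_0\cdot\nabla\zeta>0$, since some $|\partial_i\zeta|\ge2\kappa$. For small $\varepsilon>0$, the field $Y=Y_0+\varepsilon B$ therefore satisfies
$$Y\cdot\nabla\zeta>0\text{ on }\{|\zeta|\le L\},\qquad Y\cdot\nu>0\text{ on every }\Gamma.$$

*Step 3: a smooth model of $\overline\Omega$.* Near $\partial P$, the function $T$ is a continuous selection of finitely many smooth functions, namely the travel times from the hyperplanes of nearby facets $\Gamma$. Their gradients are positive multiples of the normals $\nu$. So for small $a>0$, $T$ is Lipschitz near the compact set $Z=\{|T|\le a\}$, with $B\cdot\nabla T=1$ and $Y\cdot\nabla T\ge c>0$ almost everywhere. Mollification gives a smooth $\tilde T$ with
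$$|\tilde T-T|<a/2,\qquad B\cdot\nabla\tilde T>0,\qquad Y\cdot\nabla\tilde T>0\qquad\text{on }Z.$$
Then $P'=(P\setminus Z)\cup\{x\in Z:\tilde T\le0\}$ is compact with smooth boundary $\Sigma$. Both $B$ and $Y$ point strictly outward along $\Sigma$.

The trajectories of $Y$ identify $\{|\zeta|\le L\}$ with $\partial\Omega\times[-L,L]$. Each starts in $P'$, ends outside it, and can cross $\Sigma$ only outward. Thus $\Sigma$ is a smooth graph over $\partial\Omega$, and $P'$ is diffeomorphic to $\overline\Omega$.

Likewise each orbit of $B$ in $U$ crosses $\Sigma$ exactly once. So $(x,\eta)\mapsto\Psi_{-\log\eta}(x)$ identifies $\Sigma\times(0,\infty)$ with $U$. Let $M'$ be the smooth manifold obtained from the open set $P\cup U$ by adding the boundary $\Sigma\times\{0\}$. It is $P'$ with a collar attached, so it is diffeomorphic to $\overline\Omega$.

*Step 4: the layout.* The patches of $M'$ are the grid cubes in $P$, together with one *shell* for each grid facet $\Gamma\subset\partial P$:
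$$\Gamma\times[0,1]\ni(x,\eta)\mapsto\Psi_{-\log\eta}(x).$$
We use the $y$-coordinates on the cubes and on $\Gamma$, rescaled affinely to $[0,1]$.

For $x\in\Gamma$ write $x=\Psi_{\theta(x)}(\omega(x))$ with $\omega(x)\in\Sigma$. In the collar, the shell map is $(x,\eta)\mapsto(\omega(x),e^{-\theta(x)}\eta)$. Since $B$ is transverse to $\Gamma$, this is a smooth embedding up to $\eta=0$. The shells fit together as $\partial P\times[0,1]$, so we have a layout. Its interior facets are of three kinds.

1. *Two cubes, or two shells over coplanar facets.* The normal coordinate changes by a function of itself. All other coordinates agree.

2. *A cube and the shell over its facet $y_1=\pm1$.* By (12), the cube coordinates are $y_1'=\pm\eta^{\pm1}$ and $y_i'=\eta^{\pm1}y_i$ for $i\ge2$, with independent signs. The normal variable is $1-\eta$.

3. *Two shells over perpendicular facets.* The facets belong to one grid cube, which need not lie in $P$. Say they are $y_1=\pm1$ and $y_2=\pm1$. A point of the first facet near the second reaches the hyperplane of the second at time $\theta=\pm\log|y_2|$. This time depends only on the normal variable, and
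$$y_1'=\pm e^{\pm\theta},\qquad y_i'=e^{\pm\theta}y_i\quad(i\ge3),\qquad\eta'=e^\theta\eta.$$

All these transitions have the form (6). Boundary faces lie only in shells, where the boundary is $\eta=0$, so the boundary is flat. Dropping $\eta$ in cases 1 and 3 gives the statement about $\partial\Omega$. ∎

## 5. Proof of Theorem A

A closed connected hypersurface bounds a domain. So Propositions 2 and 3 provide separable layouts in all cases of (a) and (b). Theorem D then gives (2), including the boundary conditions.

For (c), put $\Phi=P_H(\mathrm{id})$, applied componentwise. The bound on $\Phi-\mathrm{id}$ is (9). For small $H$ the map $\Phi$ is $C^1$-close to the identity, hence an embedding. Its components lie in $\mathcal A_H$, so $f\circ\Phi\in\mathcal A_H$ for every smooth $f$. The function
$$\Pi_hf=P_h(f\circ\Phi)\circ\Phi^{-1}$$
belongs to the isogeometric space on $\Phi(M)$ and satisfies the local estimate (9). This gives (2).

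It remains to prove (1) for domains. In (a) and (b) put $\Pi_h=P_h$. Extend $f$ boundedly to $W^{k,q}(\mathbb R^d)$ by Stein's theorem [13]. Let $f_h$ be its convolution, at scale $h$, with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,p$ vanish. Then
$$\|f-f_h\|_{W^{j,q}}\le Ch^{k-j}\|f\|_{W^{k,q}}.$$
Let $A(X)$ be the average of $\sum_{l\le k}|D^lf|$ over the ball of radius $C'h$ about $X$, with $C'$ large. Within distance $Ch$ of $X$, all derivatives of $f_h$ up to order $p+1$ are bounded by $Ch^{k-p-1}A(X)$. By (9),
$$|D^l(f_h-\Pi_hf_h)(X)|\le Ch^{k-j}A(X)\qquad(l\le j).$$
Averaging is bounded on $L^q$, so (1) follows for small $h$. For the finitely many remaining $h$, take $g=0$ in (1) and (2). ∎

## 6. Proof of Theorem B

Fix a tangential direction $v_i$ and write $[z]_l=\partial_i^lz/l!$. For a function $g$, let $c$ and $a$ be the restrictions of $g\circ F^L$ and $\partial_t(g\circ F^L)$ to $t=0$. For $n>p$ define
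$$R_ng=\sum_{l=0}^p[\lambda]_{n-l}[a]_l+\sum_{l=0}^{p-1}[\mu_i]_{n-l}[\partial_ic]_l+\sum_{k\ne i}\sum_{l=0}^p[\mu_k]_{n-l}[\partial_kc]_l.$$
If $g\in V_h$, then (4) shows that $\lambda a+\sum_k\mu_k\partial_kc=\partial_t(g\circ F^R)$. This has degree at most $p$ in $v_i$ on each cell, so $R_ng=0$ by the Leibniz rule. The combination
$$\mathcal L=[\lambda]_2R_{p+1}-[\lambda]_1R_{p+2}$$
does not contain $[a]_p$. If $\lambda$ is constant, then $R_{p+1}$ already has this property, and we take $\mathcal L=R_{p+1}$ instead.

**Lemma 4.** *If $f$ is smooth and (5) fails for some $r,j,q$, then $\mathcal Lf=0$.*

*Proof.* Along a sequence $h\to0$ there are $g_h\in V_h$ with $\|f-g_h\|_{W^{j,q}}=o(h^{p-j+1/q})$. On each cell next to the interface, compare both pullbacks with a Taylor polynomial of $f\circ F^L$ of total degree $p$. Apply the inverse and trace inequalities for polynomials, and sum over these $h^{1-d}$ cells. For $|\nu|\le p$ this gives
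$$\big\|\partial^\nu\big((f-g_h)\circ F^L\big)\big\|_{L^q(\{t=0\})}\le Ch^{j-p-1/q}\|f-g_h\|_{W^{j,q}}+Ch\longrightarrow0.$$

The only derivatives of order above $p$ in $\mathcal Lg_h$ are $[\partial_kc]_p$ with $k\ne i$. The function $[c]_p$ is continuous and piecewise smooth in $v_k$, so $[\partial_kc]_p=\partial_k[c]_p$ as a distribution. These terms therefore converge as distributions. The coefficients of $\mathcal L$ are smooth, so $0=\mathcal Lg_h\to\mathcal Lf$. ∎

As $f$ ranges over polynomials, the jet of $f\circ F^L$ of order $p+1$ at a point is arbitrary. So if the interface is not deficient, then for some $p$ all coefficients of $\mathcal L$ vanish.

If $\lambda$ is constant, the coefficients of $[\partial_ic]_{p-1}$ and $[\partial_kc]_p$ give $[\mu_i]_2=0$ and $[\mu_k]_1=0$ for $k\ne i$. This holds for each $i$, which proves (c).

If $\lambda$ is not constant, the coefficients of $[a]_{p-1}$ and $[\partial_ic]_{p-1}$ give
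$$[\lambda]_2^2=[\lambda]_1[\lambda]_3,\qquad[\lambda]_2[\mu_i]_2=[\lambda]_1[\mu_i]_3.\tag{13}$$

*Proof of (a).* Suppose the interface is not deficient. If $\lambda$ is constant, then $\mu$ is affine, and the interface is AS-$G^1$.

Otherwise, the first equation in (13) says that the Schwarzian derivative of $\lambda$ vanishes wherever $\lambda'\ne0$. On a maximal such interval, $\lambda=\alpha^R/\alpha^L$ with linearly independent affine functions. The derivative of this quotient cannot tend to zero at an endpoint, so the interval is all of $[0,1]$.

Since $[\lambda]_2/[\lambda]_1=-(\alpha^L)'/\alpha^L$, the second equation reads $(\alpha^L\mu)'''=0$. The functions $\alpha^L,\alpha^R$ span the affine functions, so every quadratic has the form $\alpha^L\beta^R-\alpha^R\beta^L$. Thus the interface is AS-$G^1$.

*Proof of (b).* The function $\lambda$ is the ratio of the two Jacobian determinants. For trilinear patches, the first equation in (13) therefore becomes a system of polynomial equations in the vertex coordinates. The system is nontrivial, as the pair
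$$F^L=(v,\ w,\ vw+t),\qquad F^R=(v,\ w-tv,\ vw+t)$$
shows. These are embeddings on opposite sides of the surface $z=xy$, and $\lambda=1+v^2$ violates (13). This proves the lower bound.

For the upper bound, an affine change of space brings a nonplanar interface to the form $(v,w,vw)$. Let $f_0,f_1$ be the restrictions of $f,\partial_zf$ to it. Since $p\ge r+3$, standard spline approximation gives $g_0\in S_h^{p-1,r+1}$ and $g_1\in S_h^{p-2,r}$ with
$$|f_0-g_0|\le Ch^p,\qquad|\nabla(f_0-g_0)|+|f_1-g_1|\le Ch^{p-1}.$$
Prescribe on the interface the trace $g_0$ and the gradient
$$\Lambda=(\partial_vg_0-wg_1,\ \partial_wg_0-vg_1,\ g_1).$$
On either side $S\in\{L,R\}$, the cross derivative $a^S=\Lambda\cdot\partial_tF^S$ lies in $S_h^{p,r}$, because $\partial_tF^S$ is bilinear. Its error is $O(h^{p-1})$.

Take an approximant $G\in S_h^{p,r}$ of $f\circ F^S$ of full order, and add
$$e_0(t)\,(g_0-G|_{t=0})+e_1(t)\,(a^S-\partial_tG|_{t=0}),$$
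with $e_0$ extended evenly and $e_1$ oddly. The two resulting splines join $C^1$. The correction is a spline of size $O(h^p)$ supported in a layer of width $O(h)$. Its $W^{j,q}$ norm is therefore $O(h^{p-j+1/q})$. ∎

## 7. Proof of Theorem C

We use Coons interpolation on the square. Bilinear blending interpolates four edge curves that agree at the corners. Bicubic Hermite blending also interpolates cross derivatives, provided the data agree at the corners in their first derivatives and their *twists* (mixed second derivatives). Both operators are bounded in $C^1$ by the $C^1$ norms of the data. Both preserve polynomials and the space $S_H^{p,1}$.

A conforming $C^1$-small change of a layout that fixes the boundary is again a layout of the same domain. Indeed, it amounts to composing with a small Lipschitz perturbation of the identity.

*Step 1: gluing data and vertex data.* By a small change of the interior edges, arrange that each interior vertex has an edge whose two neighbouring edges have nonparallel tangents there.

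On each interior edge $c$, let $\lambda>0$ and $\mu$ now be the *affine* functions that agree with those in (4) at both endpoints. We seek cross derivatives with
$$A^R=\lambda A^L+\mu c'.\tag{14}$$
This is the AS-$G^1$ condition with $\alpha^L=1$, $\alpha^R=\lambda$, $\beta^L=0$, $\beta^R=\mu$. At an endpoint, differentiation gives
$$(A^R)'-\lambda(A^L)'-\mu c''=\lambda'A^L+\mu'c'.\tag{15}$$
The right side is fixed by the edge tangents. Up to sign, $(A^L)'$ and $(A^R)'$ are the twists of the two adjacent patches.

At a boundary vertex the patches form a chain. Choose $c''$ arbitrarily on the interior edges and solve (15) successively for the twists. At an interior vertex do the same, leaving out one edge with $\mu\ne0$, which exists by our arrangement. Then solve the equation of that edge for its $c''$.

*Step 2: polynomial edge data.* Replace each interior edge by a $C^1$-close polynomial curve with the same endpoints and end tangents, and with the chosen values of $c''$. Polynomial approximation and bilinear blending give a layout by polynomial patches $F$ with these edges.

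On each interior edge choose a polynomial $A^L$ uniformly close to $\partial_tF^L$, with the same end values and with end derivatives given by the chosen twists. Define $A^R$ by (14). By (15), it also has the correct end values and end derivatives. Since $\lambda>0$, both fields are transverse to $c$ and point to the same side as the corresponding cross derivatives of $F$. On boundary edges choose a cross derivative in the same way as $A^L$.

For each patch, bicubic blending gives a polynomial map $G$ with these data. It may be singular in the interior.

*Step 3: removing singularities.* Let $b=u(1-u)v(1-v)$. Since $G=F$ on the boundary of the square, $G-F=bR$ with $R$ polynomial. Put
$$\chi_n(b)=\frac1{L_n}\sum_{k=1}^n\frac{(1-b)^k}{k},\qquad L_n=\sum_{k=1}^n\frac1k,\qquad F_n=F+\chi_n(b)(G-F).$$
We have $\chi_n(0)=1$, $0\le\chi_n\le1$ and $|b\chi_n'(b)|\le1/L_n$. Also $\chi_n\to0$ uniformly away from $b=0$. Thus $F_n-G=O(b^2)$, so $F_n$ has the same edges and cross derivatives as $G$. Moreover,
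$$DF_n=(1-\chi_n)DF+\chi_nDG+O(1/L_n).$$

On the boundary, $DF$ and $DG$ share their tangential column and have determinants of the same sign. So all their convex combinations are uniformly nonsingular near the boundary. Away from the boundary, $DF_n\to DF$ uniformly. Hence $F_n$ is nonsingular for large $n$. It agrees with the embedding $F$ on the boundary, so by the mapping degree it is a diffeomorphism onto the same patch. We now have a polynomial AS-$G^1$ layout.

*Step 4: reducing the degree.* Keep the boundary edges. Approximate each interior edge in $C^2$ by a spline in $S_H^{p,2}$ with the same 2-jets at the ends. Approximate $A^L$, and the cross derivatives on boundary edges, in $C^1$ by splines in $S_H^{p-1,1}$ with the same 1-jets at the ends. Since $p\ge3$, the errors tend to zero with $H$. Define $A^R\in S_H^{p,1}$ by (14). All corner data are unchanged.

Approximate each $F_n$ in $C^2$ by a spline in $S_H^{p,2}$. Add the bicubic Coons interpolant of the difference between the desired edge data and its own. The resulting patches lie in $(S_H^{p,1})^2$, satisfy (14), and converge to $F_n$ in $C^1$. For small $H$ they form the required layout. ∎

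## References

1. A. Collin, G. Sangalli, T. Takacs, *Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces*, Comput. Aided Geom. Design 47 (2016); arXiv:1509.07619.
2. F. Hasanova, S. Takacs, T. Takacs, *Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations*, arXiv:2605.13270 (2026).
3. M. Kapl, G. Sangalli, T. Takacs, *Construction of analysis-suitable $G^1$ planar multi-patch parameterizations*, Comput.-Aided Design 97 (2018); arXiv:1706.03264.
4. A. Farahat, M. Kapl, A. Kosmač, V. Vitrih, *A locally based construction of analysis-suitable $G^1$ multi-patch spline surfaces*, arXiv:2308.09007.
5. M. Kapl, V. Vitrih, *$C^s$-smooth isogeometric spline spaces over planar bilinear multi-patch parameterizations*, Adv. Comput. Math. 47 (2021).
6. K. Birner, B. Jüttler, A. Mantzaflaris, *Approximation power of $C^1$-smooth isogeometric splines on volumetric two-patch domains*, Lect. Notes Comput. Sci. Eng. 133 (2021), 27–38.
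7. K. Birner, M. Kapl, *The space of $C^1$-smooth isogeometric spline functions on trilinearly parameterized volumetric two-patch domains*, Comput. Aided Geom. Design 70 (2019).
8. M. Kapl, V. Vitrih, *$C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes*, arXiv:2101.00404.
9. J. Peters, *Refinable tri-variate $C^1$ splines for box-complexes including irregular points and irregular edges*, Comput. Aided Geom. Design 80 (2020).
10. J. Hu, T. Lin, Q. Wu, *A construction of $C^r$ conforming finite element spaces in any dimension*, Found. Comput. Math. 24 (2024).
11. J. Peters, M. Sarov, *Polynomial spline surfaces with rational linear transitions*, Computers & Graphics 51 (2015).
12. L. L. Schumaker, *Spline Functions: Basic Theory*, 3rd ed., Cambridge University Press, 2007, Chapters 6 and 12.
13. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970, Chapter VI.
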